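\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\oo}[2]{\mathopen]#1,#2\mathclose[}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cind}{c-Ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
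\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Schneider-Stuhler Resolutions]{Schneider-Stuhler Resolutions for CAT(0) Complexes and Kac-Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hristova and Rumynin that a geodesic system
of subgroups on a complete CAT(0) complex gives an exact
Schneider-Stuhler complex. The same argument applies to the conical
building of a Mathieu-Rousseau Kac-Moody group over a finite field. In
characteristic zero it follows that every finitely generated admissible
representation of such a group has a finite resolution by finitely
generated projective modules. We also decompose the category of smooth
representations by depth.
\end{abstract}

\maketitle

There are two ways of resolving a smooth representation $V$ by means of
a contractible complex on which the group acts. The first, due to
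Bernstein, is to tensor $V$ with the chains of the complex. Hristova and
Rumynin used it to bound the projective dimension of the category of
smooth representations by the dimension of the complex
\cite[Th.~3.5]{HR}. For groups acting properly and cocompactly on
locally finite buildings, Castellano, Marchionna and Weigel have since
found the exact value over $\Q$: it is the rational cohomological
dimension of the Weyl group \cite{CMW}. The terms of this resolution,
however, are not finitely generated unless $V$ is finite dimensional.

The second way, due to Schneider and Stuhler \cite{SS}, replaces $V$ over
each cell by its invariants under a small subgroup. The terms become
finitely generated for an admissible $V$, and the difficulty moves to
exactness. On affine buildings exactness is known by the work of
Schneider and Stuhler, Vign\'eras \cite{Vi}, Meyer and Solleveld
\cite{MS}, and Bestvina and Savin \cite{BS}. Hristova and Rumynin
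conjectured it for geodesic systems of subgroups on CAT(0) complexes
\cite[Conj.~5.4]{HR} and proved it for trees \cite[Th.~5.5]{HR}; on
trees see also \cite{JW}. Their conjecture takes the system of subgroups
as given. To our knowledge, arbitrarily small systems of this kind, and
the finite resolutions they would yield, have not been available for
Kac-Moody groups of indefinite type.

In this paper we prove the conjecture in every dimension. We then
construct the missing subgroups and obtain finite resolutions for
Kac-Moody groups unconditionally. The assumptions vary from one section
to the next, so we describe them together with the results.

Section~\ref{s:convex} involves no group. We prove an acyclicity theorem
(Theorem~\ref{acyclic}) for cosheaves on a space with cells, segments
and a strictly quasi-convex function. Working with projections and
proving exactness on convex subsets are ideas of Meyer and Solleveld.
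They argue with convex subcomplexes of an affine building, of which a
general CAT(0) complex has too few. We use convex sets that cut across
cells and a Morse-theoretic induction in the spirit of Bestvina and Brady
\cite{BB}.

In Section~\ref{s:cat} we deduce the conjecture (Theorem~\ref{conj}). We
take the CAT(0)-metric to be either complete and compatible with the
topology, or piecewise Euclidean with finitely many shapes. The Davis
building satisfies both conditions.

Section~\ref{s:cone} concerns a locally finite building whose Weyl group
comes from a generalised Cartan matrix. We leave the Davis realisation
for the conical one, whose apartments are open Tits cones. We use no
metric on it, but verify the axioms of Section~\ref{s:convex} directly.

In Section~\ref{s:mp} the group is a Mathieu-Rousseau Kac-Moody group
over a finite field of characteristic $p$, or a quotient of it. The
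generalised Cartan matrix and $p$ are arbitrary, and the coefficient
field has characteristic other than $p$. Imitating Moy and Prasad
\cite{MP1,MP2}, we attach a compact open subgroup to each point of the
conical building. We obtain a resolution of every depth
(Theorem~\ref{resolution}) and a decomposition of the category by depth
(Theorem~\ref{split}). The latter supplies the analogue of Bernstein's
theorem on subquotients whose absence is noted in \cite{HR}.

The final Section~\ref{s:finite} assumes an ordinary coefficient field,
as does \cite[Th.~3.5]{HR}. For Kac-Moody groups we strengthen that
theorem: a finitely generated admissible representation has a resolution
by \emph{finitely generated} projectives, of length at most the
projective dimension of the trivial module (Theorem~\ref{main}). Two
examples show that admissibility is needed and that the statement fails
for general groups acting on trees. We end with the cases that remain
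open.

\section{Cosheaves on Convex Sets}\label{s:convex}

All vector spaces are over a field $\F$. A \emph{cosheaf} $\sC$ on a
poset $\sP$ is a contravariant functor from $\sP$ to vector spaces. For
$\sQ\subseteq\sP$ put
$$
C_k(\sQ,\sC)=\bigoplus_{\sigma_0<\dots<\sigma_k,\ \sigma_i\in\sQ}\sC_{\sigma_k}.
$$
The differential is the alternating sum of the maps omitting $\sigma_i$,
where the omission of $\sigma_k$ uses the map
$\sC_{\sigma_k}\to\sC_{\sigma_{k-1}}$. A poset is \emph{acyclic} if its
homology with constant coefficients $\F$ is that of a point. We write
$\sQ_{\le\tau}=\{\sigma\in\sQ\mid\sigma\le\tau\}$, and similarly for
other inequalities.

\begin{lemma}\label{cofinal} (cf. \cite[Th.~A]{Qu})
Let $\sQ'\subseteq\sQ$, and suppose that $\sQ'_{\le\tau}$ is acyclic for
all $\tau\in\sQ$. Then $C_\bullet(\sQ',\sC)\to C_\bullet(\sQ,\sC)$ is a
quasi-isomorphism for every cosheaf $\sC$.
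\end{lemma}
\begin{proof}
Suppose first that $\sC$ is constant on some $\sQ_{\le\tau}$ and zero
elsewhere. The two complexes are then chain complexes of the acyclic
posets $\sQ'_{\le\tau}$ and $\sQ_{\le\tau}$, so the claim holds. Every
cosheaf on $\sQ$ has a left resolution by direct sums of such cosheaves.
Both complexes are exact in $\sC$ and commute with direct sums, so the
general case follows by comparing double complexes.
\end{proof}

Let $X$ be a Hausdorff space in which any two distinct points $x,y$ are
joined by a chosen arc $[x,y]$, called a \emph{segment}. We write
$\oo{x}{y}$ for the segment without its ends. A subset is \emph{convex}
if it contains the segments between its points.

Suppose that $X$ is partitioned into \emph{cells}. We require the closure
of a cell to be a finite union of cells, and the relation
$\sigma\le\tau\Leftrightarrow\sigma\subseteq\overline\tau$ to be a
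partial order. Denote by $\sigma(x)$ the cell containing $x$ and by
$\sP(Y)$ the poset of cells meeting $Y\subseteq X$. Notice that
\begin{equation}\label{below}
\sP(Y)_{\le\tau}=\sP(Y\cap\overline\tau).
\end{equation}

\begin{defn}\label{ccs}
We call $X$ a \emph{convex cell space} if it is equipped with a
continuous function $f:X\to\R$ and a family $\fK$ of closed convex sets
such that the following hold.
\begin{itemize}
\item[(X1)] Each $\overline\tau$ is convex, and its nonempty convex
subsets are contractible.
\item[(X2)] $f(z)<\max(f(x),f(y))$ whenever $z\in\oo{x}{y}$.
\item[(X3)] The family $\fK$ is closed under finite intersections and
contains all the sets $\{f\le t\}$. Each point $x$ has a neighbourhood in
$\fK$ that meets only cells $\ge\sigma(x)$.
\item[(X4)] For $K\in\fK$ the sets $K\cap\overline\tau$ are compact, the
chains in $\sP(K)$ have bounded length, and the numbers
$\min f(K\cap\overline\tau)$, $\tau\in\sP(K)$, form a finite set.
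\end{itemize}
We call the maximal length of a chain in $\sP(K)$ the \emph{height} of
$K$, and the numbers in (X4) its \emph{critical values}.
\end{defn}

Axiom (X4) is automatic when $K$ is compact and meets finitely many
cells.

\begin{lemma}\label{nerve}
If $Y$ is a nonempty convex subset of some $\overline\tau$, then $\sP(Y)$
is acyclic.
\end{lemma}
\begin{proof}
The poset $\sP(Y)$ is finite. Consider the complex of sheaves on $Y$
whose term of degree $k$ is the sum, over the chains
$\sigma_0<\dots<\sigma_k$ in $\sP(Y)$, of the constant sheaves $\F$ on the
closed subsets $Y\cap\overline{\sigma_0}$. Its stalk at $x$ is the cochain
complex of $\sP(Y)_{\ge\sigma(x)}$, a poset with a least element. So this
complex resolves the constant sheaf on $Y$. By (X1), $Y$ and all the sets
$Y\cap\overline{\sigma_0}$ are contractible, so they have the sheaf
cohomology of a point \cite[\S2.7]{KS}. Taking global sections gives
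$H^\bullet(\sP(Y),\F)=H^\bullet(Y,\F)=\F$.
\end{proof}

Now let $V$ be a vector space with subspaces $V_\sigma$ such that
$V_\tau\subseteq V_\sigma$ for $\sigma\le\tau$. They form a cosheaf $\sV$
on $\sP(X)$. Fix projections $\Lambda_\sigma$ of $V$ onto $V_\sigma$, and
abbreviate $V_x=V_{\sigma(x)}$, $\Lambda_x=\Lambda_{\sigma(x)}$.

\begin{defn}
The cosheaf $\sV$ is \emph{geodesic} if for all $x\ne y$ there is
$z\in\oo{x}{y}$ with
\begin{equation}\label{geod}
\sigma(z)\ge\sigma(x)\quad\text{and}\quad\Lambda_xV_y\subseteq V_z.
\end{equation}
A set of cells $\sQ$ is \emph{exact} if the following sequence, whose
last map is the sum of the inclusions, is exact:
$$
\cdots\to C_1(\sQ,\sV)\to C_0(\sQ,\sV)\to V.
$$
\end{defn}

The last map need not be surjective. The empty set is exact, and so is
an increasing union of exact sets. In the situation of
Lemma~\ref{cofinal}, $\sQ$ is exact if and only if $\sQ'$ is.

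\begin{thm}\label{acyclic}
Let $\sV$ be a geodesic cosheaf on a convex cell space $X$. Then $\sP(K)$
is exact for every $K\in\fK$. Consequently, $\sP(Y)$ is exact for every
increasing union $Y$ of members of $\fK$, in particular for $Y=X$.
\end{thm}
\begin{proof}
We may assume $K\neq\emptyset$. We use induction on the height of $K$ and,
for a fixed height, on the number of critical values. Let $t$ be the
largest critical value and put
$$
K_s=K\cap\{f\le s\},\quad K'=K\cap\{f<t\},\quad
\sQ=\sP(K_t),\quad \sQ'=\sP(K').
$$

{\bf Step 1: reduction to $\sQ$.} For $\tau\in\sP(K)$ the convex set
$K_t\cap\overline\tau$ is nonempty by the choice of $t$. By
\eqref{below} and Lemmas~\ref{nerve} and~\ref{cofinal}, it suffices to
prove that $\sQ$ is exact.

For $s<t$ the height of $K_s$ is at most that of $K$, and its critical
values are among the critical values of $K$ other than $t$. So $\sP(K_s)$
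is exact by induction. Hence the union $\sQ'$ of these posets is exact.
We also record that, by (X2), $K'$ is convex and
\begin{equation}\label{inside}
\oo{x}{y}\subseteq K'\quad\text{for all distinct }x,y\in K_t.
\end{equation}

{\bf Step 2: the new cells.} Let $\sigma\in\sQ\setminus\sQ'$. Choose
$x\in\sigma\cap K_t$ and a neighbourhood $O\in\fK$ of $x$ as in (X3).

We claim that $\sigma$ is minimal in $\sQ$. Otherwise some $y\in K_t$ lies
in a cell smaller than $\sigma$. Then
$[x,y]\subseteq\overline\sigma$, so the nonempty set $\oo{x}{y}\cap O$ lies
in $\sigma$. By \eqref{inside} this gives $\sigma\in\sQ'$, a
contradiction. As all cells of $\sQ\setminus\sQ'$ are minimal,
$\sQ_{>\sigma}\subseteq\sQ'$.

Next we claim that $\sQ_{>\sigma}$ is exact. The convex set $L=K'\cap O$
satisfies $\sP(L)\subseteq\sQ_{>\sigma}$. It is the increasing union of
the sets $K_s\cap O\in\fK$, $s<t$. These have smaller height than $K$,
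because their chains can be extended by $\sigma$. So $\sP(L)$ is exact by
induction. Given $\tau\in\sQ_{>\sigma}$, pick $y\in\tau\cap K_t$. Then
$L\cap\overline\tau$ contains $\oo{x}{y}\cap O$ and is nonempty. The claim
follows from \eqref{below} and Lemmas~\ref{nerve} and~\ref{cofinal}.

{\bf Step 3: attaching the new cells.} A chain of $\sQ$ not contained in
$\sQ'$ begins with some $\sigma\in\sQ\setminus\sQ'$ and continues in
$\sQ_{>\sigma}$. Thus $C_\bullet(\sQ,\sV)/C_\bullet(\sQ',\sV)$ is, up to the
sign of the differential, the direct sum over these $\sigma$ of the
complexes
$$
\cdots\to C_1(\sQ_{>\sigma},\sV)\to C_0(\sQ_{>\sigma},\sV)\to V_\sigma,
$$
with $V_\sigma$ in degree $0$. By Step 2 the homology of the quotient is
concentrated in degree $0$. Since $\sQ'$ is exact, the long exact
sequence gives $H_k(\sQ,\sV)=0$ for $k>0$ and an exact sequence
\begin{equation}\label{h0}
0\to H_0(\sQ',\sV)\to H_0(\sQ,\sV)\to
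\bigoplus_{\sigma\in\sQ\setminus\sQ'}
\Big(V_\sigma\Big/\sum_{\tau\in\sQ_{>\sigma}}V_\tau\Big)\to0.
\end{equation}

It remains to prove that $H_0(\sQ,\sV)\to V$ is injective. Take a
$0$-chain $(v_\rho)_{\rho\in\sQ}$ with $\sum_\rho v_\rho=0$, and let
$\sigma\in\sQ\setminus\sQ'$. For $\rho\ne\sigma$ choose
$x\in\sigma\cap K_t$, $y\in\rho\cap K_t$, and $z$ as in \eqref{geod}. By
\eqref{inside}, $\sigma(z)\in\sQ'$, so $\sigma(z)\in\sQ_{>\sigma}$.
Therefore
$$
v_\sigma=\Lambda_\sigma v_\sigma=-\sum_{\rho\ne\sigma}\Lambda_\sigma v_\rho
\in\sum_{\tau\in\sQ_{>\sigma}}V_\tau .
$$
By \eqref{h0} the class of our chain comes from $H_0(\sQ',\sV)$. It
vanishes because $H_0(\sQ',\sV)\to V$ is injective.
\end{proof}

\section{Schneider-Stuhler Resolution on a CAT(0) Complex}\label{s:cat}

We recall the setting of \cite[\S5]{HR}. Let $\sX_\bullet$ be a simplicial
set of dimension $n$ in which faces of non-degenerate simplices are
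non-degenerate. Suppose that $|\sX|$ carries a CAT(0)-metric for which the
open simplices are convex. We allow two kinds of metric:
\begin{itemize}
\item[(a)] a complete metric inducing the topology of $|\sX|$;
\item[(b)] the metric of a piecewise Euclidean simplicial complex with
finitely many shapes \cite[I.7]{BH}, not necessarily locally finite.
\end{itemize}

\begin{lemma}\label{catccs}
With geodesics as segments and open simplices as cells, $|\sX|$ is a
convex cell space. Its closed simplices are embedded.
\end{lemma}
\begin{proof}
In a CAT(0)-space convex sets are contractible and have convex closures.
This gives (X1). It also shows that no non-degenerate edge is a loop. So
the vertices of a non-degenerate simplex are distinct, and the simplex is
embedded.

Let $f$ be the distance from a fixed point, and let $\fK$ consist of the
finite intersections of closed balls and the empty set. Then (X2) holds
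because $f^2$ is strictly convex. Axiom (X3) holds because the open star
of $\sigma(x)$ is a neighbourhood of $x$.

In case (a) the complex is metrisable, hence locally finite. By the
Hopf-Rinow theorem closed balls are compact, which gives (X4).

In case (b) only the finiteness of the set of critical values needs a
proof. Identify each closed simplex with its model, and fix a point $y$.
We claim that only finitely many functions $d(y,\cdot)|_{\overline\tau}$
occur as $\tau$ runs over the simplices in a bounded set. By
\cite[I.7.24, I.7.28]{BH} there is $m$ such that these distances are
infima of lengths of strings with at most $m$ steps. Fix the sequence of
simplices traversed by such a string. The least possible length, as a
function of the endpoint in $\overline\tau$, depends only on the shapes of
these simplices, their gluing and the position of $y$ in the first one.
Finitely many functions arise in this way, and
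$d(y,\cdot)|_{\overline\tau}$ is the minimum of some of them. This proves
the claim. Now apply it to the centres of the balls defining $K$ and to
the point defining $f$.
\end{proof}

Let a locally compact totally disconnected group $H$ act on $\sX_\bullet$.
An \emph{exquisite system} assigns compact open subgroups $\sG_u$
equivariantly to the vertices $u$, so that $\sG_u\sG_{u'}=\sG_{u'}\sG_u$ for
adjacent $u,u'$. For a simplex $\sigma$, the group $\sG_\sigma$ is the
product of the groups of its vertices.

A geodesic $[x,y]$ meets finitely many open simplices, each in an
interval. Hence the points of $\oo{x}{y}$ near $x$ lie in one simplex
$\tau\ge\sigma(x)$. The system is \emph{geodesic} if, for all $x\neq y$,
\begin{equation}\label{hrgeod}
\sG_u\subseteq\sG_{\sigma(x)}\sG_{\sigma(y)}\quad
\text{for every vertex $u$ of this simplex $\tau$.}
\end{equation}
The field $\F$ is \emph{ordinary} for a profinite group if its
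characteristic does not divide the order of the group.

\begin{thm}\label{conj}
Let $\sG$ be a geodesic exquisite system, with $\F$ ordinary for all
$\sG_u$. Let $V$ be a smooth representation of $H$ and
$V_\sigma=V^{\sG_\sigma}$. Then the complex of simplicial chains
$$
0\to C_n(\sX_\bullet,\sV)\to\cdots\to C_1(\sX_\bullet,\sV)\to
C_0(\sX_\bullet,\sV)\to V
$$
is exact.
\end{thm}
\begin{proof}
Let $\Lambda_\sigma$ be the averaging over $\sG_\sigma$. The operators
attached to the vertices of a simplex commute, and their product is the
operator of the simplex \cite[Lemma~5.1]{HR}.

Take $x,y,\tau,u$ as in \eqref{hrgeod} and $v\in V_y$. Each $g\in\sG_u$ is a
product of an element of $\sG_{\sigma(x)}$ and an element of
$\sG_{\sigma(y)}$, so $\Lambda_xgv=\Lambda_xv$. Averaging over $g$, we get
$$
\Lambda_xv=\Lambda_x\Lambda_uv=\Lambda_u\Lambda_xv.
$$
This holds for all vertices $u$ of $\tau$, so $\Lambda_xv\in V_\tau$. Thus
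$\sV$ is geodesic, and $\sP(|\sX|)$ is exact by Lemma~\ref{catccs} and
Theorem~\ref{acyclic}.

Barycentric subdivision is a chain map
$C_\bullet(\sX_\bullet,\sV)\to C_\bullet(\sP(|\sX|),\sV)$ compatible with the
maps to $V$. Filter both complexes by the dimension of the simplex
carrying the coefficient. On the graded piece of a simplex $\sigma$, our
map is the subdivision map of the pair
$(\overline\sigma,\partial\sigma)$ tensored with $V_\sigma$. Hence it is a
quasi-isomorphism.
\end{proof}

For $H=G/\ker\chi$ this is statement (1) of \cite[Conj.~5.4]{HR}. As
explained there, the other three statements follow from it and
\cite[Prop.~4.5]{HR}, under the hypotheses of that proposition.

The next consequence is deduced as in \cite{MS}.

\begin{cor}\label{serre}
The representations with $V=\sum_\sigma V_\sigma$ are closed under
subquotients and extensions.
\end{cor}
\begin{proof}
The functor $V\mapsto C_\bullet(\sX_\bullet,\sV)$ is exact, and these
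complexes have no higher homology. So their $H_0$, which is
$\sum_\sigma V_\sigma$, is an exact subfunctor of the identity functor. Its
cokernel is exact as well, and our representations are those on which the
cokernel vanishes.
\end{proof}

\section{Conical Building}\label{s:cone}

Let $\sA=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix with infinite
Weyl group $W$. Denote the simple roots by $\alpha_i$, the roots by
$\Delta$, the positive roots by $\Delta_+$, and the positive imaginary
roots by $\Delta_+^{\rm im}$. A subset $J\subseteq I$ is \emph{spherical} if
$W_J$ is finite. We use the following facts \cite[Ch.~4, 5]{Kac}. The set
$\Delta_+^{\rm im}$ is stable under $W$ and under multiplication by positive
integers. If $J$ is spherical, the roots supported in $J$ are real and
finite in number. Otherwise some $\gamma_J\in\Delta_+^{\rm im}$ is supported
in $J$.

Let $E=\mathrm{Hom}(\bigoplus_i\Z\alpha_i,\R)$, a real vector space with
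coordinates $\alpha_i$. Put $J(x)=\{i\mid\alpha_i(x)=0\}$ and
$$
D=\{x\in E\mid\alpha_i(x)\ge0\text{ for all }i,\ J(x)\text{ is spherical}\},
\qquad\bA=WD.
$$
Then $\bA$ is the interior of the Tits cone \cite[Prop.~3.12]{Kac}. It is
open and convex, and the sets $wD$ form a locally finite closed cover of
it. Each orbit meets $D$ once, and the stabiliser of $x\in D$ is $W_{J(x)}$.
We define the \emph{depth} of a point $x\in\bA$ by
$$
\dep(x)=\sup_{\gamma\in\Delta_+^{\rm im}}\frac1{\gamma(x)},
$$
and put $D_r=\{x\in D\mid\dep(x)\le r\}$ for $r>0$.

\begin{lemma}\label{depth}
\begin{enumerate}
\item The function $\dep$ is finite, convex, continuous and $W$-invariant.
On $D$ its inverse $1/\dep$ is the minimum of finitely many linear forms.
Each $D_r$ is closed in $E$.
\item For each $r$ there is $n(r)$ such that $\alpha(x)>1$ for all
$x\in D_r$ and all $\alpha\in\Delta_+$ of height at least $n(r)$.
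\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Dickson's lemma $\Delta_+^{\rm im}$ has finitely many minimal
elements for the coefficientwise order. They suffice to compute
$\inf_\gamma\gamma(x)$ when all $\alpha_i(x)\ge0$. For such $x$ the infimum is
positive exactly when $J(x)$ is spherical. This gives finiteness on $D$
and the last two claims. Invariance is clear. Each $1/\gamma$ is convex on
$\bA$, so $\dep$ is convex, and hence continuous.

(2) Choose $\varepsilon>0$ with $\varepsilon\hgt(\gamma_J)<1/r$ for all
non-spherical $J$. For $x\in D_r$ the set
$J=\{i\mid\alpha_i(x)<\varepsilon\}$ is then spherical. Suppose that
$\alpha=\sum k_i\alpha_i\in\Delta_+$ satisfies $\alpha(x)\le1$. Then
$\sum_{i\notin J}k_i\le1/\varepsilon$. Only finitely many roots are supported
in $J$, so assume that $\alpha$ is not one of them. Then $w\alpha>0$ for all
$w\in W_J$. Since $\sum_{w\in W_J}w\alpha_j=0$ for $j\in J$, we obtain
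$$
\hgt(\alpha)\le\hgt\Big(\sum_{w\in W_J}w\alpha\Big)
=\sum_{i\notin J}k_i\hgt\Big(\sum_{w\in W_J}w\alpha_i\Big).
$$
The right-hand side is bounded independently of $x$ and $\alpha$.
\end{proof}

We put two points of $D$ in the same cell if each of the functions
$\alpha_i$ $(i\in I)$ and $\alpha-1$ $(\alpha\in\Delta_+)$ has the same sign,
$+$, $0$ or $-$, at both. By Lemma~\ref{depth}, each $D_r$ meets finitely
many cells.

Let $\sigma$ be a cell. For some $n$, all positive roots of height at
least $n$ exceed $1$ on $\sigma$. Applying this to $n\gamma$,
$\gamma\in\Delta_+^{\rm im}$, gives $\sigma\subseteq D_n$. By Dickson's lemma
again, finitely many of the sign conditions define $\sigma$. So $\sigma$ is a
relatively open convex polyhedron, whose closure lies in $D_n$ and is a
finite union of cells.

Now let $G$ be a group with a BN-pair $(B,N)$ and Weyl group $W$, such that
$P_J/B$ is finite for spherical $J$, where $P_J=BW_JB$. The \emph{conical
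building} \cite[Ch.~5]{Re} is the quotient space
$$
\sB=(G/B\times D)/\!\sim,\qquad
(gB,x)\sim(g'B,x)\iff g^{-1}g'\in P_{J(x)}.
$$
We write $gx$ for the class of $(gB,x)$. The \emph{chambers} $gD$ form a
countable, locally finite closed cover, so $\sB$ is locally compact and
$\sigma$-compact. The cone $\bA$ embeds in $\sB$ by $wx\mapsto\dot wx$, where
$\dot w\in N$ lifts $w$. Its translates are the \emph{apartments}.

Any two points of $\sB$ lie in an apartment. The intersection of two
apartments is convex in both, and their affine structures agree on it.
(These are the standard properties of apartments \cite[Ch.~4]{AB}, read in
the Tits cone.) Hence straight segments in apartments define
$G$-equivariant segments in $\sB$.

The cells of $\sB$ are the translates of the cells of $D$. A compact set
meets finitely many of them. Depth extends to a $G$-invariant continuous
function on $\sB$, convex on segments. Thus $\sB_r=\{\dep\le r\}=GD_r$ is
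closed and convex.

We need a supply of convex functions. Let $\lambda_w$ be the sum of the
$\ell(w)$ positive roots $\alpha$ with $w\alpha<0$. Then
$\lambda_w=\rho-w^{-1}\rho$, where $\rho(\alpha_i^\vee)=1$ for all $i$. Hence
\begin{equation}\label{lambda}
s_i\lambda_{ws_i}=\lambda_w-\alpha_i,\qquad
s_i\lambda_w=\lambda_w-\big(1-\rho(w\alpha_i^\vee)\big)\alpha_i.
\end{equation}
For a chamber $c=aD$ we define
$$
h_c(gx)=\lambda_w(x),\qquad\text{where }x\in D,\ a^{-1}g\in B\dot wB.
$$
Changing $g$ within $gP_{J(x)}$ changes $w$ within $wW_{J(x)}$. By the first
formula in \eqref{lambda} this does not affect $\lambda_w(x)$. So $h_c$ is a
well-defined, continuous, non-negative function on $\sB$. The folding
argument in the next proof is familiar from the theory of Hecke paths
\cite{GR}.

\begin{lemma}\label{hc}
Each $h_c$ is convex on segments. On $\bA$ we have
$h_{\dot s_iD}-h_D=\alpha_i$.
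\end{lemma}
\begin{proof}
On an apartment, $h_c$ is continuous and linear on each chamber. So it is
enough to check convexity across the common face of two adjacent
chambers. After a translation, these are $D$ and $s_iD$ in $\bA$. Let
$h_c=\lambda_w$ on $D$. By the axioms of a BN-pair, $h_c=s_i\lambda_{w'}$ on
$s_iD$, where either $w'=ws_i$, or $w'=w$ and $\ell(ws_i)<\ell(w)$. In the
second case $\rho(w\alpha_i^\vee)<0$. In both cases \eqref{lambda} gives
$s_i\lambda_{w'}=\lambda_w-k\alpha_i$ with $k>0$. Thus on the two chambers
$h_c=\lambda_w+k\max(0,-\alpha_i)$, which is convex.

For $y\in\bA$ the definition reads $h_D(y)=\sum_\beta\max(0,-\beta(y))$, summed
over the positive real roots, and $h_{\dot s_iD}(y)=h_D(s_iy)$. The second
claim follows because $s_i$ permutes the positive real roots other than
$\alpha_i$.
\end{proof}

\begin{prop}\label{coneccs}
The building $\sB$ is a convex cell space, with $\fK$ the family of all
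compact convex sets.
\end{prop}
\begin{proof}
Axioms (X1) and (X4) are clear. Choose $\varepsilon_c>0$ so small that the
series
$$
f=\dep+\sum_c\varepsilon_ch_c^2,
$$
taken over all chambers, converges uniformly on compact sets. All its
terms are convex on segments. Two distinct points of $\bA$ differ in some
coordinate $\alpha_i$. So, by Lemma~\ref{hc}, any two distinct points
$x,y\in\sB$ satisfy $h_c(x)\ne h_c(y)$ for some $c$. The term $h_c^2$ then
makes the convexity inequality strict on $\oo{x}{y}$. This proves (X2).

On the closed set $\{f\le t\}$ the depth is at most $t$ and each $h_c$ is
bounded. A point of it has the form $gx$ with $x\in D_t$ and
$g\in B\dot wB$. By Lemma~\ref{depth}(2),
$h_D(gx)=\lambda_w(x)\ge\ell(w)-m$, where $m$ is the number of positive roots
of height less than $n(t)$. Hence $\ell(w)$ is bounded, and $\{f\le t\}$ lies
in finitely many chambers. On a chamber $gD$ the coordinate $\alpha_i$
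equals $h_{g\dot s_iD}$, so it is bounded on our set. As $D_t$ is closed in
$E$, the set $\{f\le t\}$ is compact.

Finally, let $x\in D$ and $J=J(x)$. Take a closed ball $\Omega\subseteq\bA$
about $x$ for a $W_J$-invariant Euclidean norm. Choose it so small that
$\alpha_i>0$ on $\Omega$ for $i\notin J$, and that $\Omega\cap D$ meets only
cells $\ge\sigma(x)$. Then $\Omega=W_J(\Omega\cap D)$, and $O=P_J(\Omega\cap D)$
is a compact neighbourhood of $x$ meeting only cells $\ge\sigma(x)$. By the
Bruhat decomposition of $P_J$, any two points of $O$ lie in $g\Omega$ for some
$g\in P_J$. So $O$ is convex, and (X3) holds.
\end{proof}

\section{Moy-Prasad Subgroups of a Kac-Moody Group}\label{s:mp}

Let $\widehat G$ be the Mathieu-Rousseau Kac-Moody group attached to a root
datum of type $\sA$ and a finite field $\F_q$ of characteristic $p$. It is
denoted $\mathfrak G^{pma}(\F_q)$ in \cite{Ro}. We keep assuming that $W$ is
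infinite, since otherwise the group is finite.

Call $\Psi\subseteq\Delta_+$ \emph{closed} if it contains every root that is a
sum of its elements. Call it an \emph{ideal} if it contains every root
that is coefficientwise greater than one of its elements. We use the
following properties; see \cite[\S3]{Ro} and \cite[\S\S8.5, 8.7]{Ma}.
\begin{itemize}
\item[(U1)] The group $\widehat G$ has a BN-pair with Weyl group $W$. Here
$B=T\ltimes U$, where $T=B\cap N$ is finite and $U$ is an open pro-$p$
subgroup.
\item[(U2)] Each closed $\Psi$ defines a closed subgroup $U_\Psi\le U$,
normalised by $T$ and increasing with $\Psi$. It is topologically generated
by the groups $U_{\mathbb N\alpha\cap\Delta}$, $\alpha\in\Psi$. If $\Psi$ is an
ideal, $U_\Psi$ is normal in $U$. The groups $U_n=U_{\{\hgt\ge n\}}$ are open
and form a basis of neighbourhoods of $1$.
\item[(U3)] If $\Psi$ is closed and $w\Psi\subseteq\Delta_+$, then
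$\dot wU_\Psi\dot w^{-1}=U_{w\Psi}$.
\end{itemize}
For $w=s_i$, property (U3) is built into the minimal parabolic subgroup
\cite[3.5]{Ro}. There $\dot s_i$ acts on $U_{\Delta_+\setminus\{\alpha_i\}}$ through
the automorphism of the integral enveloping algebra that lifts $s_i$. The
general case follows by induction on $\ell(w)$, because
$\ell(ws_i)<\ell(w)$ forces $\alpha_i\notin\Psi$.

From now on $G=\widehat G/Z$, where $Z$ is any closed normal subgroup of
$\widehat G$ contained in $B$. We denote subgroups of $\widehat G$ and their
images in $G$ by the same letters. The group $Z$ acts trivially on $\sB$, so
$G$ acts on $\sB$ with compact open stabilisers. If
$p>\max_{i\ne j}|a_{ij}|$, these quotients include the
Caprace-R\'emy-Ronan and Carbone-Garland-Rousseau completions
\cite[6.3, 6.11]{Ro}; see also \cite[\S1]{Ma2}.

For $x\in D$ put
$$
\Psi_x=\{\alpha\in\Delta\mid\alpha(x)>1\},\qquad\sG_x=U_{\Psi_x}.
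$$
The set $\Psi_x$ is an ideal in $\Delta_+$, stable under $W_{J(x)}$. By (U2) and
(U3), $\sG_x$ is normal in $P_{J(x)}$. Hence $\sG_{gx}=g\sG_xg^{-1}$ is well
defined for all points of $\sB$. This group depends only on the cell, and
$\sG_\sigma\subseteq\sG_\tau$ for $\sigma\le\tau$. Lemma~\ref{depth} gives
\begin{equation}\label{un}
U_{n(r)}\subseteq\sG_x\quad\text{for all }x\in D_r,
\end{equation}
so the groups $\sG_x$ are open pro-$p$ groups. They are also arbitrarily
small: the point with all coordinates $1/n$ has $\sG_x=U_{n+1}$.

Let $\F$ be a field of characteristic other than $p$, and $\sM(G)$ the
category of smooth representations of $G$ over $\F$. We denote by
$\Lambda_x$ the averaging over $\sG_x$.

\begin{lemma}\label{mp}
Let $x,y\in\sB$ be distinct, and let $z\in\oo{x}{y}$ be sufficiently close to
$x$. Then $\sigma(z)\ge\sigma(x)$ and $\sG_x\subseteq\sG_z\subseteq\sG_x\sG_y$.
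Consequently,
$$
\Lambda_x\Lambda_y=\Lambda_z\Lambda_y\quad\text{and}\quad
\Lambda_y\Lambda_x=\Lambda_y\Lambda_z.
$$
\end{lemma}
\begin{proof}
The first claim and the inclusion $\sG_x\subseteq\sG_z$ follow from (X3).
After a translation, $[x,y]\subseteq\bA$ and $x,z\in D$. Write $y=wy_0$ with
$y_0\in D$, and consider the closed set
$\Theta=\{\alpha\in\Delta_+\mid\alpha(y)>1\}$. Since
$w^{-1}\Theta\subseteq\Psi_{y_0}$, property (U3) gives $U_\Theta\subseteq\sG_y$.

Roots are linear on $\bA$, so $\Psi_z\subseteq\Psi_x\cup\Theta$. As $\sG_x$ is
open and normal in $U$, the product $\sG_xU_\Theta$ is a closed subgroup. It
contains $U_{\mathbb N\alpha\cap\Delta}$ for every $\alpha\in\Psi_z$. By (U2) it
contains $\sG_z$.

Now $\Lambda_xg\Lambda_y=\Lambda_x\Lambda_y$ for all $g\in\sG_z$. Average over $g$
and use $\Lambda_x\Lambda_z=\Lambda_z$ to get the first identity. The second
follows in the same way from $\sG_z\subseteq\sG_y\sG_x$.
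\end{proof}

For $V\in\sM(G)$ let $\sV$ be the cosheaf $V_\sigma=V^{\sG_\sigma}$. For $r>0$ we
define two subrepresentations
$$
V_{\le r}=\sum_{x\in\sB_r}V_x,\qquad V_{>r}=\bigcap_{x\in\sB_r}\ker\Lambda_x.
$$
We say that $V$ has \emph{depth at most $r$} if $V=V_{\le r}$. Since the groups
$\sG_x$ are arbitrarily small, $V$ is the increasing union of the $V_{\le r}$.
In particular, a finitely generated representation has depth at most $r$
for some $r$.

\begin{thm}\label{resolution}
For every $V\in\sM(G)$ and $r>0$ there is an exact sequence of
representations
$$
0\to C_{|I|}(\sP(\sB_r),\sV)\to\cdots\to C_0(\sP(\sB_r),\sV)\to V_{\le r}\to0.
$$
Each $C_k(\sP(\sB_r),\sV)$ is a finite direct sum of representations
$\cind_{P_{J(x)}}^GV^{\sG_x}$ with $x\in D_r$.
\end{thm}
\begin{proof}
The cosheaf $\sV$ is geodesic by Lemma~\ref{mp}. The set $\sB_r$ is the
increasing union of the compact convex sets $\sB_r\cap\{f\le t\}$. So
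$\sP(\sB_r)$ is exact by Proposition~\ref{coneccs} and
Theorem~\ref{acyclic}.

Each chain of cells is conjugate to a chain in $D$, and so has length at
most $\dim E=|I|$. Only finitely many cells of $D$ meet $D_r$. The stabiliser
of a chain in $D$ is that of its largest cell, namely $P_{J(x)}$ for any
point $x$ of this cell. This gives the description of the terms.
\end{proof}

The last step of the following proof is modelled on the theory of minimal
$K$-types \cite{MP1,MP2}.

\begin{thm}\label{split}
For every $V\in\sM(G)$ and $r>0$ we have $V=V_{\le r}\oplus V_{>r}$. Thus the
representations of depth at most $r$ form a direct factor of $\sM(G)$. In
particular, they are closed under subquotients and extensions.
\end{thm}
\begin{proof}
Closure under subquotients follows from Theorem~\ref{resolution} as in
Corollary~\ref{serre}. So $V_{\le r}\cap V_{>r}$ has depth at most $r$. It is
also killed by all $\Lambda_x$, $x\in\sB_r$, hence it is zero.

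For a cell $\sigma$ put $d(\sigma)=\inf_\sigma\dep$. Each $\sB_t$ meets finitely
many orbits of cells, so $d$ takes finitely many values below any bound.
If $d(\sigma)>0$, the infimum is attained on $\overline\sigma$. Indeed,
$1/\dep$ is then a minimum of finitely many linear forms, bounded above on
a polyhedron. We prove that $V_\sigma\subseteq V_{\le r}+V_{>r}$ by induction on
$d(\sigma)$. This suffices, because the $V_\sigma$ span $V$.

If $d(\sigma)\le r$, then $\overline\sigma$ meets $\sB_r$ and
$V_\sigma\subseteq V_{\le r}$. Otherwise choose $x\in\overline\sigma$ with
$\dep(x)=d(\sigma)>r$. We may assume $x\in D$. The group
$R=U_{\{\alpha\mid\alpha(x)\ge1\}}$ is normal in $P_{J(x)}$ for the same reason as
$\sG_x$. For a cell $\tau\ge\sigma(x)$ in $D$, the group $\sG_\tau$ is a normal
subgroup of $R$. Conjugating by $P_{J(x)}$, we see that this holds for all
cells $\tau\ge\sigma(x)$. Hence the corresponding operators $\Lambda_\tau$
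commute.

Let $\mathcal T$ be the finite set of cells $\tau\ge\sigma(x)$ with
$d(\tau)<d(\sigma)$, and put
$$
e=\Lambda_x\prod_{\tau\in\mathcal T}(1-\Lambda_\tau).
$$
Then $V_\sigma\subseteq V_x\subseteq eV+\sum_{\tau\in\mathcal T}V_\tau$. By
induction, it is enough to show that $eV\subseteq V_{>r}$. Take $y\in\sB_r$,
and $z$ as in Lemma~\ref{mp}. By convexity $\dep(z)<\dep(x)$, so
$\sigma(z)\in\mathcal T$. Therefore
$\Lambda_ye=\Lambda_y\Lambda_xe=\Lambda_y\Lambda_ze=0$.
\end{proof}

Recall that $V$ is \emph{admissible} if $V^K$ is finite dimensional for all
compact open subgroups $K$. We write $\sH$ for the Hecke algebra of $G$.

\begin{cor}\label{howe}
A representation $V$ of depth at most $r$ is admissible if and only if
$V^{U_{n(r)}}$ is finite dimensional. In this case its length is at most
$\dim V^{U_{n(r)}}$. In particular, every finitely generated admissible
representation has finite length.
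\end{cor}
\begin{proof}
By Theorem~\ref{split} and \eqref{un}, each nonzero subquotient of $V$ has a
nonzero $U_{n(r)}$-fixed vector. Taking invariants of a pro-$p$ group is
exact, which gives the bound on the length.

Suppose that $V^{U_{n(r)}}$ is finite dimensional. By \eqref{un}, so is
$V_x$ for each $x\in\sB_r$. Let $K$ be an open pro-$p$ subgroup. Apply
Theorem~\ref{split} to the left module $\sH$ to write the idempotent of $K$
as $a+b$, with $a\in\sum_{x\in\sB_r}\Lambda_x\sH$ and $b\in\sH_{>r}$. Then
$bV\subseteq V_{>r}=0$. So $V^K=aV$ lies in a finite sum of spaces $V_x$,
$x\in\sB_r$.
\end{proof}

\section{Finite Resolutions and Projective Dimension}\label{s:finite}

We keep the group $G$ of Section~\ref{s:mp}. Assume now that $\F$ has
characteristic other than $p$ and is ordinary for all spherical $P_J$. This
holds in characteristic zero and in all but finitely many positive
characteristics.

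Let $d$ be the projective dimension of the trivial representation. By
\cite[Lemma~3.3, Cor.~6.5]{HR}, $d$ is also the projective dimension of
$\sM(G)$, and it is at most the largest size of a spherical subset of $I$.
For $\F=\Q$ we have $d=\cd_\Q W$ by \cite{CMW}. The same value holds for any
field of characteristic zero, because both extension and restriction of
scalars preserve projective representations.

\begin{thm}\label{main}
Every finitely generated admissible representation $V$ of $G$ has a
resolution
$$
0\to M_d\to\cdots\to M_1\to M_0\to V\to0
$$
by finitely generated projective objects of $\sM(G)$. In characteristic
zero $d=\cd_\Q W$. No smaller length works for all $V$.
\end{thm}
\begin{proof}
Choose $r$ with $V=V_{\le r}$. The spaces $V^{\sG_x}$ are finite dimensional,
so the terms $C_k$ of the resolution in Theorem~\ref{resolution} are
finitely generated. They are projective by \cite[Cor.~3.2]{HR}. Since $W$ is
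infinite, $d\ge1$, and $V$ has projective dimension at most $d$. So the
kernel of the map out of $C_{d-1}$ is projective. It is finitely generated,
being the image of $C_d$. Take this kernel as $M_d$, and put $M_k=C_k$ for
$k<d$. The trivial representation has no shorter resolution.
\end{proof}

\begin{cor}
Let $V$ and $V'$ be admissible, with $V$ finitely generated. Then $V$ is
finitely presented, and $\mathrm{Ext}^k_{\sM(G)}(V,V')$ is finite dimensional
for all $k$.
\end{cor}
\begin{proof}
Each $\mathrm{Hom}_G(M_k,V')$ is finite dimensional.
\end{proof}

In both examples below $\F=\Q$. We use two standard facts. The augmentation
ideal of a group is finitely generated only if the group is. A quotient of
a finitely generated projective module by a submodule that is not finitely
generated is not finitely presented.

\begin{ex}
Admissibility cannot be omitted from Theorem~\ref{main}. Let $\sA$ have size
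$3$ and all off-diagonal entries $-2$, so that $W=\Z/2*\Z/2*\Z/2$. Let
$\Lambda_B\in\sH$ be the idempotent of $B$. The algebra $\Lambda_B\sH\Lambda_B$ is
generated by $T_1,T_2,T_3$ subject only to $(T_i-q)(T_i+1)=0$. The
involutions $(2T_i+1-q)/(q+1)$ identify it with $\Q W$. Since $W$ has a
subgroup that is not finitely generated, this algebra has a left ideal $L$
that is not finitely generated. As $\Lambda_B\sH L=L$, the module $\sH L$ is
not finitely generated either. So the cyclic representation
$\sH\Lambda_B/\sH L$ is not finitely presented. In particular, $\sM(G)$ need
not be noetherian, contrary to a remark in the introduction to \cite{HR}.
\end{ex}

\begin{ex}
Theorem~\ref{main} fails in the generality of \cite[Th.~3.5]{HR}, even for
cocompact actions on trees. Let $\Gamma$ be the free group of rank $2$. It
acts on the compact group $K=\{\pm1\}^{\Z^2}$ through its abelianisation. The
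group $H=K\rtimes\Gamma$ acts on the Cayley tree of $\Gamma$ with stabilisers
$K$. Let $V$ have a basis $(v_a)_{a\in\Z^2}$, permuted by $\Gamma$, where $K$ acts
on $v_a$ by its $a$-th coordinate $\chi_a$. Then $V$ is irreducible and
admissible.

On $\chi_0$-isotypic components, the surjection $\cind_K^H\chi_0\to V$ is the
augmentation of the group algebra of $[\Gamma,\Gamma]$. If its kernel were
finitely generated, we could choose the generators in the
$\chi_0$-component, and they would generate the augmentation ideal. But
$[\Gamma,\Gamma]$ is not finitely generated. So $V$ is not finitely presented.
\end{ex}

We do not know whether Theorems~\ref{split} and~\ref{main} have analogues
for every topological group of Kac-Moody type in the sense of \cite{HR}.
The first case to consider is the R\'emy-Ronan completion for
$p\le\max_{i\ne j}|a_{ij}|$. There the minimal Kac-Moody group need not be
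dense in $\widehat G$ \cite{Ma2}, and we have no substitute for (U2). We have
also not treated incomplete CAT(0)-metrics in Theorem~\ref{conj}.

\begin{thebibliography}{CMW}
\bibitem[AB]{AB} P. Abramenko, K. Brown, \emph{Buildings}, Graduate Texts
in Mathematics 248, Springer, 2008.
\bibitem[BB]{BB} M. Bestvina, N. Brady, \emph{Morse theory and finiteness
properties of groups}, Invent. Math. 129 (1997).
\bibitem[BS]{BS} M. Bestvina, G. Savin, \emph{Bounded contractions for
affine buildings}, arXiv:1708.03707.
\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.
\bibitem[CMW]{CMW} I. Castellano, B. Marchionna, T. Weigel, \emph{Some
invariants of totally disconnected locally compact groups: cohomology and
combinatorics}, arXiv:2408.15716.
\bibitem[GR]{GR} S. Gaussent, G. Rousseau, \emph{Kac-Moody groups, hovels
and Littelmann paths}, Ann. Inst. Fourier 58 (2008).
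\bibitem[HR]{HR} K. Hristova, D. Rumynin, \emph{Kac-Moody groups and
cosheaves on Davis building}, arXiv:1704.07880.
\bibitem[JW]{JW} S. Johnson, M. Weissman, \emph{Types and collapse for
cuspidal representations of groups acting on trees}, arXiv:2607.27590.
\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd
ed., Cambridge University Press, 1990.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds},
Springer, 1990.
\bibitem[Ma1]{Ma} T. Marquis, \emph{An introduction to Kac-Moody groups
over fields}, European Mathematical Society, 2018.
\bibitem[Ma2]{Ma2} T. Marquis, \emph{Around the Lie correspondence for
complete Kac-Moody groups and Gabber-Kac simplicity}, arXiv:1509.01976.
\bibitem[MS]{MS} R. Meyer, M. Solleveld, \emph{Resolutions for
representations of reductive $p$-adic groups via their buildings}, J. Reine
Angew. Math. 647 (2010).
\bibitem[MP1]{MP1} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for
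$p$-adic groups}, Invent. Math. 116 (1994).
\bibitem[MP2]{MP2} A. Moy, G. Prasad, \emph{Jacquet functors and unrefined
minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture
Notes in Mathematics 341, Springer, 1973.
\bibitem[Re]{Re} B. R\'emy, \emph{Groupes de Kac-Moody d\'eploy\'es et
presque d\'eploy\'es}, Ast\'erisque 277 (2002).
\bibitem[Ro]{Ro} G. Rousseau, \emph{Groupes de Kac-Moody d\'eploy\'es sur un
corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).
\bibitem[SS]{SS} P. Schneider, U. Stuhler, \emph{Representation theory and
sheaves on the Bruhat-Tits building}, Publ. Math. IH\'ES 85 (1997).
\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{Cohomology of sheaves on the
building and $R$-representations}, Invent. Math. 127 (1997).
\end{thebibliography}

\end{document}
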